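\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bv}{\boldsymbol{v}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cs}{cs}

\title{Checkerboard incircular nets.\\ A short proof of their explicit integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

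\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the explicit integration of checkerboard IC-nets due to Bobenko, Schief and Techter, including the underlying thirteen-circle incidence theorem of Akopyan and Bobenko. Circles are represented by their support functions. The incidence theorem and the hypercycle of a net then follow from one division with remainder, the Laguerre normal form from writing a product as a difference of two squares, and the parametrisation by Jacobi functions from counting zeros and poles. Neither the rulings of hyperboloids nor the classification of pencils of conics are required.
\end{abstract}

\section{Introduction}

An \emph{incircular net} (IC-net), in the sense of B\"ohm \cite{B}, is a grid of straight lines in which every cell has an incircle. Akopyan and Bobenko \cite{AB} asked for incircles in the black cells of a checkerboard only. The existence of these \emph{checkerboard IC-nets} rests on an incidence theorem: on a $5\times5$ board, twelve incircles force a thirteenth. They proved it in Minkowski space and remarked that they had not found an elementary proof.

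The main result of Bobenko, Schief and Techter \cite{BST} is the explicit integration of these nets. It has three parts. First, the incidence theorem holds and all lines of a net touch a hypercycle \cite[Theorems 3.1, 3.4]{BST}. This is shown by following the rulings of two hyperboloids in a pencil of quadrics. Second, a generic net is a Laguerre transform of a net tangent to a conic exactly when its hypercycle base curve consists of two disjoint or transversal loops \cite[Theorem 4.3]{BST}. This is read off from the nine types of real pencils of conics and a table of the associated pencils of quadrics. Third, the nets tangent to a conic are parametrised by Jacobi functions \cite[Theorem 5.1, Section 5.2]{BST}. Here, rulings are matched with an addition formula in four separate cases. Bobenko, Lutz, Pottmann and Techter \cite{BLPT} have extended this projective treatment to the non-Euclidean planes, and Smeenk \cite{S} has applied it to the discrete Euler top. We are not aware of a simpler treatment.

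The objective of this paper is to prove all three parts by simpler means. For the first part (Section~\ref{s.incidence}), we stay in the plane and use only linear algebra and the fact that a trigonometric polynomial of degree $n$ has at most $2n$ zeros. The general position assumption becomes explicit, and it admits nets such as the square grid for which the hyperboloids degenerate. In the second part (Section~\ref{s.normal}), the identity $4AB=(A+B)^2-(A-B)^2$ replaces the classification and the table. The third part (Section~\ref{s.elliptic}) is reduced to a single case by Liouville's theorem on zeros and poles. No result about IC-nets is assumed. The two quadrics of \cite{BST} are recovered afterwards. The further topics of that paper (subdivisions, discrete confocal coordinates, generalised nets and QRT maps) are not discussed.

The tools are classical, and our contribution is the route through them. Lemma~\ref{l.division} is a small instance of Noether's $AF+BG$ theorem, proved with the auxiliary point familiar from Pl\"ucker's proof of Pascal's theorem. Its second statement is a case of the theorem on eight associated points, which also underlies Miquel's theorem (see \cite{BS}). The difference of squares comes from Legendre's reduction of elliptic integrals \cite[\S22.7]{WW}. Lemma~\ref{l.abel} is Abel's theorem for an elliptic space quartic, and its ``if'' part is a known determinant identity which is quoted in \cite[Section 5.3]{BST}. Hypercycles go back to Laguerre and Blaschke \cite{Bl}, and the idea of attaching one to a net belongs to \cite{BST}.

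\section{Checkerboard IC-nets. Definition and support functions}
\label{s.definition}

All lines and circles are oriented, and ``touching'' means oriented contact. The line $x\cos\theta+y\sin\theta=d$ is denoted by $(\theta,d)$, and $\theta\in\R/2\pi\Z$ is called its \emph{direction}. It may also be viewed as the point $(v,w,d)=(\cos\theta,\sin\theta,d)$ of the Blaschke cylinder $v^2+w^2=1$.

Let $\T_n$ be the $(2n+1)$-dimensional space of real trigonometric polynomials of degree at most $n$. These are the binary forms of degree $2n$ in $\cos\frac\theta2$ and $\sin\frac\theta2$. Hence, a non-zero element of $\T_n$ has at most $2n$ zeros, and every element of $\T_2$ is a product of two elements of $\T_1$.

A line touches the circle with centre $(x,y)$ and signed radius $r$ if and only if it is a zero of
\[
  S(\theta,d)=d-f(\theta),\qquad f(\theta)=x\cos\theta+y\sin\theta-r .
\]
We identify the circle with the function $S$. Its support function $f$ is an arbitrary element of $\T_1$. Thus, three lines of distinct directions touch exactly one circle, and two distinct circles have at most two common tangents.

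The functions
\[
  E=\gamma d+g,\qquad H=\gamma d^2+gd+h\qquad(\gamma\in\R,\ g\in\T_1,\ h\in\T_2)
\]
are called \emph{linear} and \emph{quadratic} respectively. A linear function which vanishes on three tangents of a circle $S$ is a multiple of $S$, because $E-\gamma S\in\T_1$ has three zeros. The quadratic functions form a space of dimension $9$. They are the restrictions to the cylinder of the polynomials of degree at most two in $v,w,d$. The zero set of a quadratic function $H\neq0$ is therefore a \emph{hypercycle base curve} in the sense of \cite{BST}, and the envelope of these lines is a \emph{hypercycle}.

\begin{definition}
Given lines $\ell_i,m_j$, the \emph{cell} $(i,j)$ consists of $\ell_i,\ell_{i+1},m_j,m_{j+1}$. It is \emph{black} if $i+j$ is even. The lines $\ell_i,m_j$, $i,j\in\Z$, form a \emph{checkerboard IC-net} if the lines of each black cell $(i,j)$ touch a circle $S_{ij}$. A net, or a finite part of it, is in \emph{general position} if
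\begin{enumerate}[label=(G\arabic*)]
\item the four lines of each black cell have distinct directions,
\item any three consecutive circles of a row or column are distinct (as are both circles if there are only two).
\end{enumerate}
\end{definition}

Two circles which are distinct by (G2) share two lines of the net, and so have no further common tangent. In particular, neither touches the remaining two lines of the other's cell.

\section{The incidence theorem and the hypercycle}
\label{s.incidence}

\subsection{Division with remainder}

\begin{theorem}[Incidence theorem]\label{t.incidence}
Let $\ell_1,\dots,\ell_6,m_1,\dots,m_6$ be lines such that each of the twelve black cells other than $(5,5)$ has a circle, the configuration being in general position. Then, $\ell_5,\ell_6,m_5,m_6$ also touch a circle.
\end{theorem}

For $i+j$ even, we call the eight lines $\ell_i,\dots,\ell_{i+3},m_j,\dots,m_{j+3}$ the \emph{block} $[i,j]$. Its four corner cells are black, and two opposite corners together contain all eight lines.

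\begin{lemma}\label{l.division}
Let a block in general position have a circle $S$ in one corner and circles $S',S''$ in the two adjacent corners. Let $H$ be a quadratic function.
\begin{enumerate}
\item If $H$ vanishes on the four lines of $S$ then
\begin{equation}\label{e.division}
  H=SE+c\,S'S''
\end{equation}
with $E$ linear and $c\in\R$. Among the lines of the fourth corner, $H$ and $E$ have the same zeros.
\item If all four corners have circles and $H$ vanishes on seven lines of the block then it vanishes on the eighth.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a fifth tangent of $S$. It touches neither $S'$ nor $S''$, so we may choose $c$ such that $H-cS'S''$ vanishes on it, and hence on five tangents of $S$. Divide $H-cS'S''$ by $S=d-f$ as a polynomial in $d$. The quotient $E$ is linear. The remainder lies in $\T_2$ and has five zeros, so it is zero. On the lines of the fourth corner, $S'S''=0$ and $S\neq0$.

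(ii) Apply (i) with the eighth line in the fourth corner. Then, $E$ vanishes on three tangents of the circle in that corner, and is therefore a multiple of that circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.incidence}]
Since the quadratic functions form a space of dimension $9$, some $H\neq0$ vanishes on the eight lines $\ell_1,\dots,\ell_5,m_2,m_3,m_4$. By Lemma~\ref{l.division}(ii), applied in turn to the blocks $[1,1]$, $[2,2]$, $[3,1]$, $[1,3]$, it also vanishes on $m_1$, $m_5$, $\ell_6$, $m_6$. By Lemma~\ref{l.division}(i) for the block $[3,3]$,
\[
  H=S_{33}E+c\,S_{35}S_{53},
\]
where $E$ vanishes on $\ell_5,\ell_6,m_5,m_6$. Moreover, $E\neq0$, since $H$ vanishes on $\ell_1$ and $S_{35}S_{53}$ does not. Hence, up to a constant factor, $E$ is the required circle.
\end{proof}

\subsection{The hypercycle of a net}

\begin{theorem}\label{t.hypercycle}
The lines of a checkerboard IC-net in general position touch a hypercycle. The quadratic function vanishing on all of them is unique up to a factor, namely
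\begin{equation}\label{e.H}
  H=S_{11}S_{33}-\rho\,S_{13}S_{31},\qquad
  \rho=\frac{S_{11}S_{33}}{S_{13}S_{31}}(\ell_5)\neq0 .
\end{equation}
\end{theorem}

\begin{proof}
Take $H$ from the preceding proof. Lemma~\ref{l.division}(ii) for the blocks $[i,1]$ and $[i,2]$ carries its vanishing from any three consecutive lines $\ell_i$ to the next one on either side. The same holds for the lines $m_j$. By \eqref{e.division}, any quadratic function vanishing on the block $[1,1]$ is a linear combination of $S_{11}S_{33}$ and $S_{13}S_{31}$. The line $\ell_5$ touches none of these four circles, so it fixes the ratio of the coefficients.
\end{proof}

As in \cite{BST}, the net is called \emph{generic} if the coefficient of $d^2$ in $H$ is non-zero, that is, if $\rho\neq1$.

The two quadrics of \cite{BST} are recovered by the following observation, which is made there and which we need only to identify parameters in Corollary~\ref{c.real}. Extend $H$ to a quadratic polynomial in $v,w,d$ and put $Z=v^2+w^2-1$. On a chord joining two points of the base curve with distinct directions, $H$ vanishes at both zeros of $Z$. The chord therefore lies on exactly one quadric $H+\lambda Z=0$. Two such chords which are coplanar and have four distinct end points meet, possibly at infinity, in a point off the cylinder. Hence, \emph{they have the same $\lambda$}. Applied to the black cells, this gives the following.

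\begin{corollary}
For a net in general position, the chords $(\ell_i,\ell_{i+1})$ and $(m_j,m_{j+1})$ with odd $i,j$ lie on one quadric of the pencil $H+\lambda Z=0$. The same is true of those with even $i,j$.
\end{corollary}

\section{Laguerre equivalence to confocal checkerboard IC-nets}
\label{s.normal}

A net is \emph{confocal} if its lines are tangent to an ellipse or a hyperbola. After a Euclidean motion, the conic is $x^2/a+y^2/b=1$ with $a>0$, $a\geq b$, and its tangents are the solutions of
\begin{equation}\label{e.conic}
  d^2=a\cos^2\theta+b\sin^2\theta .
\end{equation}
Following \cite[Section 4.1]{BST}, we include the limit $b=0$, in which each line passes through one of the two foci. Laguerre transformations and the Lorentz product $\langle\cdot,\cdot\rangle$ on $\T_1$ are recalled in the Appendix.

\subsection{Completing the square}

Consider a generic net in general position. The Laguerre transformation $d\mapsto d+g/2\gamma$ turns the equation $\gamma d^2+gd+h=0$ of its base curve into
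\begin{equation}\label{e.P}
  d^2=P(\theta),\qquad P\in\T_2 .
\end{equation}
The function $P$ is positive somewhere, since otherwise all lines of the net would touch the single circle $d=0$.

\subsection{A difference of two squares}

By a \emph{loop} we mean a smooth simple closed curve on the cylinder.

\begin{theorem}\label{t.normal}
For a generic checkerboard IC-net in general position, the following are equivalent.
\begin{enumerate}
\item The net is a Laguerre transform of a confocal net.
\item Its base curve consists of two loops which are disjoint or transversal.
\item $P$ has no zeros, four simple zeros or two double zeros.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). By the uniqueness in Theorem~\ref{t.hypercycle}, the base curve is the image of \eqref{e.conic} under a diffeomorphism of the cylinder. The curve \eqref{e.conic} consists of two loops, disjoint for $b\neq0$ and transversal for $b=0$.

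(ii)$\Rightarrow$(iii). If all zeros of $P$ are simple then their number is $0$, $2$ or $4$, and two zeros give only one loop. A multiple zero produces an isolated point, a node, a cusp or two tangent branches of \eqref{e.P}. By (ii), it produces a node, so the zero is double and the loops cross there. Transversal loops on a cylinder cross an even number of times. Hence, there is a second node and a second double zero.

(iii)$\Rightarrow$(i). In the first two cases, write $P=AB$ with $A,B\in\T_1$. The factors both have no zeros or both have two, so $\langle A,A\rangle$ and $\langle B,B\rangle$ are non-zero and of the same sign. Replacing $A,B$ by $tA,B/t$, we make them equal. Then,
\[
  P=X^2-Y^2,\qquad X=\tfrac12(A+B),\quad Y=\tfrac12(A-B),\qquad\langle X,Y\rangle=0 .
\]
If $X$ or $Y$ were a non-zero null vector then, by \eqref{e.null}, its zero would be a zero of the other, and so a multiple zero of $P$. Thus, each of $X,Y$ is non-null or zero. In the third case, the same holds with $Y=0$, since $P=X^2$ for some $X\in\T_1$ with two simple zeros.

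In all cases, $X$ and $Y$ are therefore multiples of members of an orthonormal basis $e_1,e_2,e_3$ of $\T_1$. Since $e_3^2=e_1^2+e_2^2$, we obtain $P=ae_1^2+be_2^2$. We may assume that $a\geq b$, and then $a>0$. The transformation \eqref{e.laguerre} with $f=0$, $\kappa=1$ takes \eqref{e.P} to \eqref{e.conic}.
\end{proof}

\section{Parametrisation of confocal checkerboard IC-nets}
\label{s.elliptic}

\subsection{Zeros and poles}

In the coordinates $(v,w,d)$, we parametrise the curve \eqref{e.conic} as in \cite{BST} by
\[
\begin{aligned}
  \bp(u)&=(\cn u,\ \sn u,\ \alpha\dn u), & k^2&=1-\beta^2/\alpha^2 &&\text{for an ellipse, } (a,b)=(\alpha^2,\beta^2),\\
  \bp(u)&=(\dn u,\ k\sn u,\ \alpha\cn u), & k^2&=\alpha^2/(\alpha^2+\beta^2) &&\text{for a hyperbola, } (a,b)=(\alpha^2,-\beta^2).
\end{aligned}
\]
Here, $\alpha,\beta>0$ and the modulus satisfies $0<k<1$. The circle, $k=0$, is included in Corollary~\ref{c.real}.

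We use the following basic properties of the Jacobi functions \cite[\S22.4]{NIST}. The function $\sn$ is odd, while $\cn$ and $\dn$ are even. The shifts by $2\K$ and $2i\K'$ multiply $(\sn,\cn,\dn)$ by the signs $(-,-,+)$ and $(+,-,-)$ respectively. In particular, $1,\sn,\cn,\dn$ are linearly independent and have the periods $\Lambda=4\K\Z+4i\K'\Z$. The poles are simple and lie, modulo $\Lambda$, at the four points
\begin{equation}\label{e.poles}
  \pm i\K',\qquad\pm(2\K+i\K').
\end{equation}
As $u$ runs through $\R/4\K\Z$, the points $\bp(u)$ and $\bp(u+2i\K')$ run once through the two loops of \eqref{e.conic}. Thus, $\bp$ is a bijection from the group
\[
  \Gamma=(\R+2i\K'\Z)/\Lambda
\]
onto the set of oriented tangents of the conic.

We also use Liouville's theorem \cite[\S\S20.13, 20.14]{WW}: modulo its periods, a non-constant elliptic function $F$ has as many zeros as poles, counted with multiplicity, and their sums agree. It is obtained by integrating $F'/F$ and $uF'/F$ around a period parallelogram.

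\begin{lemma}\label{l.abel}
For distinct $u_1,\dots,u_4\in\Gamma$, the points $\bp(u_1),\dots,\bp(u_4)$ are coplanar if and only if $u_1+u_2+u_3+u_4=0$.
\end{lemma}

\begin{proof}
Take any plane through the first three points and substitute $\bp(u)$ into its equation. This gives a non-constant elliptic function $F$ with at most simple poles at the points \eqref{e.poles}, whose sum is zero. By Liouville's theorem, the zeros of $F$, together with those points \eqref{e.poles} at which $F$ is regular, are four points with sum zero. Three of them are $u_1,u_2,u_3$. The fourth is $-u_1-u_2-u_3$, which lies in $\Gamma$ and so is not among the points \eqref{e.poles}. Hence, these four are precisely the zeros of $F$.
\end{proof}

\subsection{Construction of the nets}

Four lines with at least three distinct directions touch a circle if and only if they are coplanar as points of the cylinder. For exceptional values of the parameters below, a cell has fewer directions and its circle may recede to infinity. The condition on such a cell is understood to be coplanarity. This convention is also implicit in \cite[Theorem 5.1]{BST}, as the case $s=0$ there shows.

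\begin{theorem}\label{t.param}
For any $u,u',\sigma,\delta\in\Gamma$, the lines
\begin{equation}\label{e.net}
\begin{aligned}
  \ell_{2n}&=\bp(u+n\delta), &\qquad \ell_{2n+1}&=\bp(\sigma-u-n\delta),\\
  m_{2n}&=\bp(u'-n\delta), & m_{2n+1}&=\bp(-\sigma-u'+n\delta)
\end{aligned}
\end{equation}
form a checkerboard IC-net tangent to the conic. Conversely, every checkerboard IC-net in general position which is tangent to the conic is of this form.
\end{theorem}

\begin{proof}
Write $\ell_i=\bp(x_i)$ and $m_j=\bp(y_j)$, and consider the equations
\[
  (x_i+x_{i+1})+(y_j+y_{j+1})=0,\qquad i+j\text{ even}.
\]
By Lemma~\ref{l.abel}, they hold for a net in general position. They also imply that every black cell is coplanar, this being trivial if two of its lines coincide. The equations say that $x_i+x_{i+1}$ has one value $\sigma$ for even $i$ and one value $\sigma+\delta$ for odd $i$, and that $y_j+y_{j+1}$ has the opposite values. With $u=x_0$ and $u'=y_0$, this is \eqref{e.net}.
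\end{proof}

To obtain the real form given in \cite{BST}, put $\omega=2\K+2i\K'$, $\bv_+(\psi)=\bp(\psi)$ and $\bv_-(\psi)=\bp(\omega-\psi)$. For the ellipse and the hyperbola respectively,
\[
  \bv_\pm(\psi)=(\cn\psi,\ \sn\psi,\ \pm\alpha\dn\psi),\qquad
  \bv_\pm(\psi)=(\pm\dn\psi,\ k\sn\psi,\ \alpha\cn\psi).
\]

\begin{corollary}\label{c.real}
Let the conic be an ellipse with $\alpha\geq\beta$ or a hyperbola. For any real $\psi,\psi',s,\tilde s$ and $\delta=s+\tilde s$, the lines
\[
\begin{aligned}
  \ell_{2n}&=\bv_+(\psi+n\delta), &\qquad \ell_{2n+1}&=\bv_-(\psi+n\delta+s),\\
  m_{2n}&=\bv_+(\psi'-n\delta), & m_{2n+1}&=\bv_-(\psi'-n\delta-s)
\end{aligned}
\]
form a checkerboard IC-net tangent to the conic. Its two quadrics in the pencil
\begin{equation}\label{e.pencil}
  (a+\lambda)v^2+(b+\lambda)w^2=d^2+\lambda
\end{equation}
have the parameters $\lambda(s)$ and $\lambda(\tilde s)$, where $\lambda(s)=\alpha^2\cs^2\frac s2$ for the ellipse and $\lambda(s)=-\alpha^2\cn^2\frac s2$ for the hyperbola.
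\end{corollary}

\begin{proof}
Let $k>0$. Since $2\omega=0$ in $\Gamma$, the lines are those of \eqref{e.net} with $\sigma=\omega-s$. By Lemma~\ref{l.abel}, a chord with parameter sum $\pm\sigma$ is coplanar with the chord from $\bp(0)=(1,0,\alpha)$ to $(v,w,d)=\bv_-(\mp s)$. For generic parameters, the two chords therefore have the same $\lambda$. The latter chord lies on \eqref{e.pencil} if and only if $(\alpha^2+\lambda)v=\alpha d+\lambda$. In the two cases, this gives
\[
  \lambda=\alpha^2\,\frac{\cn s+\dn s}{1-\cn s}=\alpha^2\cs^2\frac s2,\qquad
  \lambda=-\alpha^2\,\frac{\cn s+\dn s}{1+\dn s}=-\alpha^2\cn^2\frac s2
\]
by the half-argument formulae \cite[\S22.6]{NIST}. The other chords have parameter sums $\pm(\omega+\tilde s)$, so $s$ is replaced by $-\tilde s$. The remaining parameter values, including $k=0$, follow by continuity, with $\lambda=\infty$ standing for the cylinder.
\end{proof}

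\begin{remark}
The converse in Theorem~\ref{t.param} also holds for $k=0$, with $\Gamma=\R/2\pi\Z\times\Z_2$ and $\bp(u+2i\K')$ read as $(-\cos u,\sin u,-\alpha)$. Indeed, \eqref{e.H} may be written down at any black cell, and $\rho\neq0$ shows that no circle of the net is one of the two components $d=\pm\alpha$. Each black cell thus has two lines on either component. Both pairs of directions are symmetric about the direction of the centre of its circle, and this is the relation $u_1+u_2+u_3+u_4=0$.
\end{remark}

\begin{remark}
If $P$ has exactly two zeros, both simple, then the base curve is a single loop. Such nets are related to confocal ones in \cite{BST} only by complex transformations, but they have a real parametrisation as well. Here, $P=AB$ with $\langle A,A\rangle>0>\langle B,B\rangle$. Take $e_3$ proportional to $B$, and $e_1$, with a suitable sign, in the span of $A$ and $B$. The base curve becomes $d^2=c_1\cos\theta+c_0$ with $c_1>|c_0|$, and $\Gamma=\R/4\K\Z$ is mapped bijectively onto it by
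\[
  \bp(u)=(1-2k^2\sn^2u,\ 2k\sn u\dn u,\ \alpha\cn u),\qquad\alpha^2=c_0+c_1,\quad k^2=\alpha^2/2c_1 .
\]
This map has the periods $4\K$ and $\omega$. Its poles, listed with multiplicity, are $i\K',i\K',-i\K',-i\K'$, and their sum is again zero. With this list in place of \eqref{e.poles}, the proofs of Lemma~\ref{l.abel} and Theorem~\ref{t.param} apply, so these nets are also given by \eqref{e.net}.
\end{remark}

\appendix
\section{Laguerre transformations}

For $f=x\cos\theta+y\sin\theta-r\in\T_1$, put $\langle f,f\rangle=x^2+y^2-r^2$. A non-zero $f$ has two simple zeros, one double zero or no zero according as $\langle f,f\rangle$ is positive, zero or negative. The null vectors are the multiples of the functions $\cos(\theta-\theta_0)-1$, and
\begin{equation}\label{e.null}
  \langle\cos(\theta-\theta_0)-1,\ f\rangle=f(\theta_0).
\end{equation}
An orthonormal basis $e_1,e_2,e_3$ of signature $(+,+,-)$ is the image of $(\cos\theta,\sin\theta,1)$ under a matrix in $O(2,1)$. Hence, $e_1^2+e_2^2=e_3^2$, and $e_3$ has no zeros. The \emph{Laguerre transformations} are the maps $(\theta,d)\mapsto(\tilde\theta,\tilde d)$ given by
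\begin{equation}\label{e.laguerre}
  \cos\tilde\theta=\frac{e_1(\theta)}{e_3(\theta)},\qquad
  \sin\tilde\theta=\frac{e_2(\theta)}{e_3(\theta)},\qquad
  \tilde d=\kappa\,\frac{d-f(\theta)}{e_3(\theta)}
\end{equation}
for such a basis, $f\in\T_1$ and $\kappa\neq0$. This is the matrix group of \cite[Appendix]{BST} in affine coordinates. It contains the Euclidean motions and acts on the cylinder by diffeomorphisms. A linear or quadratic function of $(\tilde\theta,\tilde d)$, multiplied by $e_3$ or $e_3^2$ respectively, is a function of $(\theta,d)$ of the same kind. Consequently, these maps preserve circles, checkerboard IC-nets, general position, hypercycle base curves and genericity.

\end{document}
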